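\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Dimension of the product and generic maps of compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map $f:X\lo Y$ of compact metric spaces is exotic if
$\dim(Y\times f^{-1}(y))<\dim X$ for all $y\in Y$.
Dranishnikov and Levin discovered that such maps exist, so the sum of
dimensions in the Hurewicz formula cannot be replaced by the dimension of a
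product. We give a short proof of their theorem in a stronger form:
{\em if $\dim X=n$, $\dim(X\times X)<2n$ and $\dim_\q X<m\le n-2$, then the
monotone part of almost every map $X\lo\re^m$ is an exotic map onto an
$m$-dimensional compactum.} The proof uses no decomposition of $X$, no inverse
limit and no arithmetic of dimension types.

The same approach shortens the proof of their companion theorem on the
Menger-Urysohn formula.

\bigskip\noindent
{\bf Keywords:} Cohomological Dimension, Exotic Maps, Light Maps

\medskip\noindent
{\bf Math. Subj. Class.:} 55M10 (54F45 55N45)
\end{abstract}

\section{Introduction}\label{intro}

All maps below are continuous, and all spaces other than CW-complexes are
separable and metrizable. The word {\em compactum} stands for a compact metric
space, and $\dim$ for the covering dimension. {\em Almost every} map
$X\lo\re^m$ means every map in some dense $G_\delta$-subset of the complete
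metric space $C(X,\re^m)$.

It has been known since Pontryagin \cite{Pon} that the dimension of a product of
compacta can be less than the sum of the dimensions of the factors.
Boltyanskii \cite{Bolt} showed that this can happen for a square, and a finite
dimensional compactum $X$ with $\dim(X\times X)<2\dim X$ is called a
{\em Boltyanskii compactum}. An inequality involving a sum of dimensions may
therefore have a sharper version involving a product. We are concerned mainly with
the following one.

\begin{theorem}\label{hurewicz}
{\rm ({\bf Hurewicz Theorem})}
Every map of compacta $f:X\lo Y$ satisfies
$\dim X\le\dim Y+\sup_{y\in Y}\dim f^{-1}(y)$.
\end{theorem}

Its product version was proposed by Dranishnikov.

\begin{conjecture}[\cite{DRS}]\label{conj}
Every map of compacta $f:X\lo Y$ satisfies
$\dim X\le\sup_{y\in Y}\dim(Y\times f^{-1}(y))$.
\end{conjecture}

A map violating this inequality is called {\em exotic}. Among finite dimensional
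compacta, only Boltyanskii compacta can admit exotic maps \cite{LL},\cite{DL1}.
Dranishnikov and Levin refuted the conjecture as follows.

\begin{theorem}[{\cite[Theorem 1.9]{DL1}}]\label{example}
In each dimension $n\ge4$ some Boltyanskii compactum has an exotic map onto a
compactum of dimension $2$.
\end{theorem}

We obtain this from a general statement. The {\em monotone part} of a map
$g:X\lo\re^m$ is the quotient map $f:X\lo Y$ which collapses every component of
every fiber of $g$ to a point.

\begin{theorem}\label{main}
Let $X$ be an $n$-dimensional Boltyanskii compactum and let
$\dim_\q X<m\le n-2$. Then for almost every map $g:X\lo\re^m$ the monotone part
$f:X\lo Y$ of $g$ is exotic and $\dim Y=m$.
\end{theorem}

The general theorem on exotic maps in \cite[Theorem 1.10]{DL1} asserts that an
exotic map to an $m$-dimensional compactum exists when $m=\dim_\q X+1\le n-3$.
Thus it is contained in Theorem \ref{main}. Since $m=n-2$ is now allowed,
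dimension $4$ in Theorem \ref{example} needs no separate treatment.

The proof in \cite{DL1} first splits $X$ into two sets of prescribed dimension
types. Then $Y$ is built as an inverse limit of polyhedra, together with a map
that is $0$-dimensional on one of the two sets. This relies on the
decomposition, completion and union theorems of Extension Theory, on a calculus
of dimension types and, for $n=4$, on a mapping theorem of Levin and Lewis
\cite{LL}. An elaboration of the same scheme in \cite{DL2} gives exotic maps on
all Boltyanskii compacta of dimension at least $6$; that theorem is not
reproved here.

Our proof of Theorem \ref{main} uses only obstruction theory and classical facts
about light maps. We keep from \cite{DL1} the reason why the products are small:
in the top degrees, the cohomology classes of $Y$ have finite order and those of
the fibers are divisible. The simplification is that a generic map to $\re^m$
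already provides both properties. Each of them is a countable intersection of
open conditions, and each condition is achieved by one perturbation. The two
properties can therefore be established independently of each other.

A by-product of \cite{DL1} is that the Menger-Urysohn formula
$\dim(A\cup B)\le\dim A+\dim B+1$ has no product version either. This answered
a question from \cite{Dr2000}.

\begin{theorem}[{\cite[Theorem 1.8]{DL1}}]\label{decomposition}
A Boltyanskii compactum $X$ of dimension $n\ge5$ can be written as
$X=A\cup B$ with $\dim(A\times B)\le n-2$.
\end{theorem}

We include a short proof of this as well. Like the original one, it starts from
Dranishnikov's decomposition theorem, but it avoids dimension types and
compactly represented decompositions.

Section \ref{extension} collects what we need from Extension Theory.
Section \ref{light} deals with light maps and contains the estimate for the
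dimension of a product. Theorems \ref{example} and \ref{main} are proved in
Section \ref{maps}, and Theorem \ref{decomposition} in Section \ref{decomp}.

\section{Extension Theory}\label{extension}

We write $H^*$ for \v Cech cohomology, with integer coefficients unless another
group is shown. The inequality $\dim_GX\le j$ means that $H^i(X,C;G)=0$ for all
$i>j$ and all closed $C\subset X$. For a CW-complex $K$, the inequality
$\edim X\le K$ means that every map from a closed subset of $X$ to $K$ extends
over $X$. It passes to closed subsets of $X$ and to retracts of $K$. The
conditions $\dim X\le j$ and $\dim_GX\le j$ are equivalent to $\edim X\le S^j$
and $\edim X\le K(G,j)$ respectively. A compactum of positive dimension contains
a non-degenerate continuum, and so has $\dim_\q\ge1$. A general reference is
\cite{DrSurvey}.

For a compact pair the universal coefficient formula gives
$H^i(X,C;G)=H^i(X,C)\otimes G$ if $G$ is torsion free or $i\ge\dim X$.
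Let $X$ be an $n$-dimensional Boltyanskii compactum. For a field $\mathbb F$ we
have $H^n(X,C;\mathbb F)=0$, since otherwise the K\"unneth formula would give
$\dim(X\times X)\ge2n$. Taking $\mathbb F=\q$ and $\mathbb F=\z_p$ we get:
\begin{equation}\tag{$*$}\label{star}
H^n(X,C)\ \text{is a divisible torsion group for every closed } C\subset X.
\end{equation}

\begin{theorem}\label{obstruction}
{\rm ({\bf Obstruction Theory} \cite{Hu},\cite{HW})}
Let $C$ be a closed subset of a compactum $X$ with $\dim X\le n$, $n\ge2$.

(i) Let $K$ be a connected CW-complex whose fundamental group acts trivially on
all its homotopy groups. If $H^{i+1}(X,C;\pi_i(K))=0$ for $1\le i<n$, then every
map $C\lo K$ extends over $X$.

(ii) {\rm (Hopf)} A map $\phi:C\lo S^{n-1}$ extends over $X$ if and only if
$\delta\phi^*[S^{n-1}]=0$ in $H^n(X,C)$.
\end{theorem}

Here and below, square brackets denote a generator of the top cohomology group.
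For $j\ge1$ and $d\ge2$, the Moore space $M(\z_d,j)$ is $S^j$ with a
$(j+1)$-cell attached by a map of degree $d$. It is $(j-1)$-connected and its
$j$-th homotopy group is $\z_d$.

\begin{proposition}\label{moore}
Let $X$ be an $n$-dimensional compactum satisfying \eqref{star}, $n\ge3$. Let $K$
be an $(n-2)$-connected CW-complex such that $\pi_{n-1}(K)$ is a direct sum of
finite cyclic groups and copies of $\q$. Then $\edim X\le K$.
In particular, $\edim X\le M(\z_d,n-1)$.
\end{proposition}
{\bf Proof.} The only obstruction group is $H^n(X,C)\otimes\pi_{n-1}(K)$, and it
vanishes by \eqref{star}. \black

Let $T^j$ be the infinite telescope of maps $S^j\lo S^j\lo\cdots$ of degrees
$1,2,3,\dots$. It is the rationalization of $S^j$, so
$\pi_i(T^j)=\pi_i(S^j)\otimes\q$ \cite{Su}. In particular $T^1=K(\q,1)$.
The next statement, and the use of the telescope in its proof, are taken from
\cite[Proposition 3.13]{DL1}.

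\begin{proposition}\label{rational}
Let $X$ be a finite dimensional compactum with $\dim_\q X\le j$, $j\ge1$, and let
$C\subset X$ be closed. For any $\phi:C\lo S^j$ one can find
$\psi:S^j\lo S^j$ with $\deg\psi\ne0$ such that $\psi\phi$ extends over $X$.
\end{proposition}
{\bf Proof.} Regard $\phi$ as a map to the first sphere of $T^j$. The group
$\pi_i(T^j)$ is zero for $i<j$. For $i\ge j$ it is a rational vector space,
while $H^{i+1}(X,C)$ is a torsion group. By Theorem \ref{obstruction}(i), $\phi$
extends to a map $X\lo T^j$. The image lies in a finite subtelescope. Compose
with the retraction of this subtelescope onto its last sphere, which has
non-zero degree on the first sphere. \black

The following special case of the Realization Theorem serves only to supply a
space $X$ for Theorem \ref{example}. It corresponds to the values $1$, $n-1$,
$n-1$, $n$ on the groups $\q$, $\z_p$, $\z_{p^\infty}$, $\z_{(p)}$.

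\begin{theorem}\label{realization}
{\rm ({\bf Dranishnikov} \cite{DrUsp})}
For every $n\ge2$ there is an $n$-dimensional compactum $X$ with $\dim_\q X=1$
and $\dim_{\z_p}X=n-1$ for all primes $p$.
\end{theorem}

\section{Light Maps}\label{light}

A map defined on a compactum is {\em light} if it is constant on no
non-degenerate continuum, that is, if its fibers are at most $0$-dimensional.
We use four classical facts about a compactum $Z$.

\begin{itemize}
\item[(a)] Every map $g:Z\lo\re^N$ factors as $g=\pi f$, where $f$ is the monotone
part of $g$, the image of $f$ is a compactum, and $\pi$ is light
(Eilenberg, Whyburn; see \cite{Wh}). We call $\pi$ the {\em light part} of $g$.
\item[(b)] If $Z$ has a light map into a space of dimension $N$, then
$\dim Z\le N$ (Theorem \ref{hurewicz}).
\item[(c)] If $\dim Z\le N$, then light maps are dense in $C(Z,\re^N)$
(Hurewicz \cite{Hur}).
\item[(d)] If for every $\epsilon>0$ there is a map with fibers of diameter
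$<\epsilon$ from $Z$ to a compactum of dimension $\le N$, then $\dim Z\le N$
(Alexandroff; see \cite{En}).
\end{itemize}

Let $u$ be a map from $Z$ to a metric space. We say that $g:Z\lo\re^N$
{\em $\epsilon$-controls} $u$ if $\diam u(E)<\epsilon$ for every continuum
$E\subset Z$ on which $g$ is constant.

\begin{proposition}\label{open}
The maps which $\epsilon$-control $u$ form an open subset of $C(Z,\re^N)$.
\end{proposition}
{\bf Proof.} Suppose that $g_i\to g$ and that $g_i$ is constant on a continuum
$E_i$ with $\diam u(E_i)\ge\epsilon$. A subsequence of $E_i$ converges in the
Hausdorff metric to a continuum $E$. Then $g$ is constant on $E$ and
$\diam u(E)\ge\epsilon$. \black

A {\em dyadic cube} in $\re^m$ is a closed $m$-cube of one of the grids
$2^{-i}\z^m$. For a map $\pi:Y\lo\re^m$ of a compactum and a dyadic cube $Q$, the
generator $[Q]$ of $H^m(Q,\partial Q)$ pulls back to a class
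$$\pi^*[Q]\in H^m(\pi^{-1}(Q),\pi^{-1}(\partial Q))\cong
H^m(Y,Y\setminus\pi^{-1}(\Int Q)).$$
We call $\pi$ a {\em torsion map} if $\pi^*[Q]$ has finite order for every dyadic
cube $Q$. If $\dim_\q Y<m$, then every map $Y\lo\re^m$ is a torsion map.

\begin{proposition}\label{product}
Let $m,k\ge2$. Let $Y$ be a compactum with a light torsion map $\pi:Y\lo\re^m$,
and let $F$ be a compactum with $\dim F\le k$ and $\edim F\le M(\z_d,k-1)$ for
all $d\ge2$. Then $\dim(Y\times F)\le m+k-1$.
\end{proposition}
{\bf Proof.} Put $Z=Y\times F$ and $N=m+k$, and choose a light map
$\lambda:F\lo\re^k$. The map $\Phi=\pi\times\lambda:Z\lo\re^N$ is light, so
$\dim Z\le N$.

Consider a dyadic cube $Q\times R\subset\re^m\times\re^k$, and take $d\ge2$ with
$d\,\pi^*[Q]=0$. Identify $\partial R$ with the sphere
$S^{k-1}\subset M=M(\z_d,k-1)$, and extend $\lambda|_{\lambda^{-1}(\partial R)}$
to a map $\mu:\lambda^{-1}(R)\lo M$. The class
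$\delta[S^{k-1}]\in H^k(M,S^{k-1})$ is divisible by $d$. Hence so is
$\lambda^*[R]=\mu^*\delta[S^{k-1}]$, and therefore
$$\Phi^*[Q\times R]=\pi^*[Q]\times\lambda^*[R]=0.$$
By Theorem \ref{obstruction}(ii), the restriction of $\Phi$ to the preimage of
$\partial(Q\times R)$ extends to a map
$\Phi^{-1}(Q\times R)\lo\partial(Q\times R)$.

We finish with the usual argument on unstable values. The extensions over all
cubes of the $i$-th grid combine into a map $\Phi_i$ from $Z$ to the
$(N-1)$-skeleton of this grid, and $\Phi_i\to\Phi$ uniformly. Let $\epsilon>0$.
Being light, $\Phi$ $\epsilon$-controls the identity of $Z$. By Proposition
\ref{open}, so does $\Phi_i$ for large $i$. Then the monotone part of $\Phi_i$
has fibers of diameter $<\epsilon$, and its image has dimension $\le N-1$ by (a)
and (b). By (d), $\dim Z\le N-1$. \black

\section{Proofs of Theorems \ref{example} and \ref{main}}\label{maps}

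Both theorems follow from two propositions, one about the fibers of a generic map
and one about its light part.

\begin{proposition}\label{fibers}
Let $X$ be an $n$-dimensional Boltyanskii compactum, $n=m+k$ with $m,k\ge2$, and
let $d\ge2$. Let $K$ be $S^k$ or $M(\z_d,k-1)$. Then for almost every
$g:X\lo\re^m$ we have $\edim g^{-1}(t)\le K$ for all $t\in\re^m$.
\end{proposition}

\begin{proposition}\label{image}
Let $X$ be a finite dimensional compactum with $\dim_\q X<m$, $m\ge2$. Then the
light part of almost every $g:X\lo\re^m$ is a torsion map.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}.}
Put $k=n-m\ge2$, and note that $m>\dim_\q X\ge1$. Almost every $g$ satisfies the
conclusion of Proposition \ref{image} and that of Proposition \ref{fibers} for
all the countably many $K$. Let $f:X\lo Y$ be the monotone part of such a $g$.
Each fiber $F$ of $f$ is a closed subset of a fiber of $g$. Thus Proposition
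\ref{product} applies and gives $\dim(Y\times F)\le n-1$, so $f$ is exotic.
Finally, $\dim Y\le m$ by (b), and $\dim Y\ge n-k=m$ by the Hurewicz Theorem.
\black

\noindent{\bf Proof of Theorem \ref{example}.}
The compactum $X$ of Theorem \ref{realization} satisfies \eqref{star}. By (c) it
has a light map to $\re^n$, which is a torsion map since $\dim_\q X<n$.
Propositions \ref{moore} and \ref{product}, with $Y=F=X$, show that
$\dim(X\times X)<2n$. Now apply Theorem \ref{main} with $m=2$. \black

For $K=S^k$, Proposition \ref{fibers} goes back to Hurewicz. In general it could
be deduced from the results of \cite{LL}, which depend on the decomposition
theorem. We prove it directly. Replacing top cells by Moore spaces is a standard
device that originates in Pontryagin's surfaces. The point here is to do it
fiberwise over $\re^m$, so that all fibers are corrected at once.

\medskip\noindent{\bf Proof of Proposition \ref{fibers}.}
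We use only that $K$ is a finite $(k-2)$-connected complex and that
$\pi_{k-1}(K)$ is annihilated by $d$.

For a closed set $C\subset X$ and a map $\phi:C\lo K$, let $G(C,\phi)$ be the set
of $g$ such that $\phi$ extends over $C\cup g^{-1}(t)$ for every $t\in\re^m$.
This set is open. Indeed, suppose that $g_i\to g\in G(C,\phi)$ and that $g_i$
fails at $t_i$. Then $t_i\in g_i(X)$, so we may assume $t_i\to t$. But $\phi$
extends over a neighborhood of $C\cup g^{-1}(t)$, and this neighborhood contains
$g_i^{-1}(t_i)$ for large $i$, a contradiction.

Let $C$ run through the finite unions of closures of members of a countable base
of $X$. Let $\phi$ run through representatives of the countably many homotopy
classes of maps $C\lo K$. Any map from a closed subset of a fiber to $K$ extends
over a neighborhood in $X$, hence over one of these sets $C$. By the homotopy
extension theorem, a map $g$ lying in all these $G(C,\phi)$ has the required
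property. It remains to prove that $G(C,\phi)$ is dense.

Fix $g$ and $\epsilon>0$. The nerve of a sufficiently fine open cover of $X$ of
order at most $n+1$ provides
\begin{itemize}
\item a map $\nu:X\lo P$ to a finite simplicial complex with $\dim P\le n$;
\item a subcomplex $L\supset\nu(C)$ and a map $\phi_0:L\lo K$ such that
$\phi_0\nu|_C$ is homotopic to $\phi$;
\item a map $q:P\lo\re^m$, affine on simplexes, such that $|q\nu-g|<\epsilon$ and
$\diam q(\sigma)<\epsilon$ for every simplex $\sigma$.
\end{itemize}
We may assume that $q$ sends the vertices to points in general position. Then
each fiber of $q$ meets each simplex of the $(n-1)$-skeleton $P^{(n-1)}$ in a
convex polytope of dimension at most $k-1$.

Let $\sigma$ be an $n$-simplex of $P$ not in $L$. Put $O=\Int q(\sigma)$ and
$\sigma_t=\sigma\cap q^{-1}(t)$. For $t\in O$, the set $\sigma_t$ is a convex
$k$-cell with boundary $\partial\sigma_t=\sigma_t\cap\partial\sigma$. For
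$t\in\partial q(\sigma)$, it is a single point of $\partial\sigma$. This is
because a supporting hyperplane at $t$ contains the images of at most $m$
vertices, and $q$ is injective on the face spanned by them.

We construct a map $a_\sigma:\partial\sigma\lo\partial\sigma$ of degree $d$ which
satisfies $qa_\sigma=q$ and has degree $d$ on each sphere $\partial\sigma_t$,
$t\in O$. Choose a continuous section $s:O\lo\Int\sigma$ of $q$, by gluing local
sections with a partition of unity. Radial projection from $s(t)$ in each
$\sigma_t$ identifies the open set $W=\partial\sigma\cap q^{-1}(O)$ with
$O\times S^{k-1}$. On $W$, let $a_\sigma$ be the product of the identity of $O$
and a self-map of $S^{k-1}$ of degree $d$. On $\partial\sigma\setminus W$, let it
be the identity. The map $a_\sigma$ is continuous at the points outside $W$,
since it preserves $q$ and these points are whole fibers of $q|_\sigma$. Its
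degree is $d$, since $W$ is connected, $a_\sigma^{-1}(W)=W$, and $a_\sigma|_W$ is
a proper map of degree $d$.

Now remove the interior of each such $\sigma$ and reattach $\sigma$ to
$P_0=L\cup P^{(n-1)}$ along $a_\sigma$. Call the resulting space $P'$. As
$qa_\sigma=q$, the map $q$ on the pieces defines a map $q':P'\lo\re^m$. The
sphere $\partial\sigma\subset P_0$ together with the reattached cell is a Moore
space $M_\sigma=M(\z_d,n-1)$, and $q'(M_\sigma)=q(\sigma)$. By Proposition
\ref{moore}, $\nu|_{\nu^{-1}(\partial\sigma)}$ extends to a map
$\nu^{-1}(\sigma)\lo M_\sigma$. Together with $\nu|_{\nu^{-1}(P_0)}$, these
extensions define a map $\nu':X\lo P'$. Put $g'=q'\nu'$. Then $|g'-g|<2\epsilon$.

To see that $g'\in G(C,\phi)$, fix $t\in\re^m$. The space $L\cup(q')^{-1}(t)$ is
obtained from $L$ by attaching two kinds of cells. First come the cells of
$q^{-1}(t)\cap P^{(n-1)}$ outside $L$. They have dimension at most $k-1$, so
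$\phi_0$ extends over them, $K$ being $(k-2)$-connected. Then come the $k$-cells
$\sigma_t$, each attached by a degree $d$ self-map of a sphere $\partial\sigma_t$
on which the extension is already defined. As $d$ annihilates $\pi_{k-1}(K)$, the
map extends over these cells too. Composing with $\nu'$, we obtain an extension
of $\phi_0\nu|_C$ over $C\cup(g')^{-1}(t)$. Hence $\phi$ extends as well. \black

The perturbation in the next proof is a version, for a single ball, of the
modification of simplexes in \cite[Section 5]{DL1}. Proposition \ref{open}
makes its effect stable, and this is what removes the need for an inverse
sequence.

\medskip\noindent{\bf Proof of Proposition \ref{image}.}
Let $S^{m-1}$ be the unit sphere of $\re^m$. For a dyadic cube $Q$, let $G(Q)$ be
the set of $g:X\lo\re^m$ for which there are a map $u:X\lo S^{m-1}$ and a map
$\theta:\partial Q\lo S^{m-1}$ of non-zero degree such that

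\smallskip
(i) $g$ $\frac12$-controls $u$;

(ii) $|u(x)-\theta g(x)|<\frac12$ whenever $g(x)\in\partial Q$.

\smallskip\noindent
For fixed $u$ and $\theta$, both conditions on $g$ are open: the first by
Proposition \ref{open}, the second by compactness of $X$. Thus $G(Q)$ is open.

Let $g\in G(Q)$ have monotone part $f:X\lo Y$ and light part $\pi$. We show that
$\pi^*[Q]$ has finite order. By (i), $Y$ is covered by open sets $V$ with
$\diam u(f^{-1}(V))<\frac12$. A partition of unity then gives a map
$v:Y\lo\re^m$ with $|vf-u|<\frac12$. In particular, $v$ omits $0$. By (ii),
$|v-\theta\pi|<1$ on $\pi^{-1}(\partial Q)$. So on this set $v$ and $\theta\pi$
are linearly homotopic in $\re^m\setminus\{0\}$. Hence $\theta\pi$ extends to a
map $Y\lo S^{m-1}$, and
$$\deg\theta\cdot\pi^*[Q]=\delta(\theta\pi)^*[S^{m-1}]=0.$$
There are only countably many dyadic cubes, so it remains to prove that $G(Q)$
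is dense.

Fix $g$ and $\epsilon>0$. Take a closed ball $D\subset\Int Q$ with center $c$ and
radius $r<\epsilon$, and put $\rho(y)=(y-c)/|y-c|$ for $y\ne c$. By Proposition
\ref{rational}, there are a map $\psi:S^{m-1}\lo S^{m-1}$ of non-zero degree and
a map $u:X\lo S^{m-1}$ such that $u=\psi\rho g$ on $g^{-1}(\re^m\setminus\Int D)$.
Let $\kappa:\re^m\lo\re^m$ send $D$ to $c$ and move every other point a distance
$r$ towards $c$. Put $g_1=\kappa g$. Then $|g_1-g|<\epsilon$ and
$$u(x)=\psi\rho g_1(x)\quad\text{whenever } g_1(x)\ne c.$$
In particular, $g_1$ satisfies (ii) with $\theta=\psi\rho|_{\partial Q}$.

The same identity shows that the image $P$ of
$h=(g_1,u):X\lo\re^m\times S^{m-1}$ lies in the union of the graph of $\psi\rho$
and the sphere $\{c\}\times S^{m-1}$. By the countable sum theorem,
$\dim P\le m$. Using (c), approximate the projection $P\lo\re^m$ by a light map
$p$ so closely that $g'=ph$ satisfies (ii) and $|g'-g|<\epsilon$. If $g'$ is
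constant on a continuum $E$, then $h(E)$ is a point, because $p$ is light. So $u$
is constant on $E$. Thus $g'$ satisfies (i), and $g'\in G(Q)$. \black

\section{Proof of Theorem \ref{decomposition}}\label{decomp}

This section uses two further published results. Neither was needed above.

\begin{theorem}\label{splitting}
{\rm ({\bf Dranishnikov Decomposition Theorem} \cite{DrPacific}; for this form
see \cite[Section 4]{LL})}
If $X$ is a compactum, $K$ and $L$ are countable CW-complexes and
$\edim X\le K*L$, then some $\sigma$-compact set $A\subset X$ satisfies
$\edim A\le K$ and $\edim(X\setminus A)\le L$.
\end{theorem}

\begin{theorem}\label{compactification}
{\rm ({\bf Dydak Compactification Theorem} \cite{Dy})}
If $K_1,K_2,\dots$ are finite CW-complexes and $\edim B\le K_i$ for all $i$, then
$B$ has a metrizable compactification $F$ with $\edim F\le K_i$ for all $i$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{decomposition}.}
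Put $k=n-3\ge2$ and
$$K=S^2\vee T^1,\qquad L=S^k\vee\bigvee_{d\ge2}M(\z_d,k-1).$$
These complexes correspond to the dimension types chosen in \cite{DL1}. The join
$K*L$ is simply connected. Since $\q\otimes\z_d=0$, the K\"unneth formula shows
that its reduced homology vanishes below degree $n-1$ and equals
$\q\oplus\bigoplus_d\z_d$ in degree $n-1$. So $K*L$ is $(n-2)$-connected and this
group is $\pi_{n-1}(K*L)$. By Proposition \ref{moore}, $\edim X\le K*L$. Take $A$
from Theorem \ref{splitting} and put $B=X\setminus A$.

The summands of a wedge are its retracts. Hence $A$ is a countable union of
compacta $A_i$ with $\dim A_i\le2$ and $\dim_\q A_i\le1$. By (c), each $A_i$ has a
light torsion map to $\re^2$. Likewise, by Theorem \ref{compactification}, $B$
lies in a compactum $F$ with $\dim F\le k$ and $\edim F\le M(\z_d,k-1)$ for all
$d\ge2$. Proposition \ref{product} gives $\dim(A_i\times F)\le k+1$. By the
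countable sum theorem,
$$\dim(A\times B)\le\dim(A\times F)\le k+1=n-2.$$
\black

\end{document}
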